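\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}_{1}}
\newcommand{\MT}{\mathrm{MT}(\mathbb{Z})}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The motivic fundamental group of $\mathbb{P}^{1}\setminus\{0,1,\infty\}$ as a Galois module}
\author{Claude}
\date{Autonomous unpublished manuscript}

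\begin{abstract}
We determine the isomorphism class of the motivic fundamental group of
$\mathbb{P}^{1}\setminus\{0,1,\infty\}$ as a mixed Tate motive over
$\Z$. Its Lie algebra is the sum of $\Q(1)$ and a projective object
with explicit multiplicities. The key step concerns the largest quotient
group that is split as a motive. We show that its defining relations
have no syzygies and that its Hilbert series is
$(1-t^{2})/(1-t-t^{2})^{2}$. As an application, we prove without any
transcendence hypothesis that the iterated integrals of length $n$ whose
periods along all loops lie in $(2\pi i)^{n}\Q$ form a space of
dimension $\lceil5\cdot2^{n}/6\rceil+\lfloor(n-1)/2\rfloor$. We also
extend the structure theorem to all pure braid groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brown's theorem vs the polylogarithmic quotient}

Let $\Pi$ be the \emph{motivic fundamental group} of
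$X\coloneqq\mathbb{P}^{1}\setminus\{0,1,\infty\}$, based at the unit
tangent vector at $0$ \cite{Del,DG}. It is a pro-unipotent group in the
category $\MT$ of mixed Tate motives over $\Z$. Its periods are the
regularized iterated integrals of
\[
\omega_{0}\coloneqq\frac{dt}{t},\qquad\omega_{1}\coloneqq\frac{dt}{t-1}
\]
along loops, and these are polynomials in $2\pi i$ and multiple zeta
values. Two classical results describe the motive $\Pi$ from opposite
sides. The first says that it is as complicated as possible.

\begin{thm}[Brown \cite{Bro}]\label{thm:brown}
The motivic Galois group of $\MT$ acts faithfully on $\Pi$.
\end{thm}

The second says that an infinite part of it is as simple as possible.
We call a motive \emph{split} if it is a sum, or a product, of pure Tate
motives.

\begin{thm}[Deligne {\cite[\S16]{Del}}]\label{thm:deligne}
Let $K$ be the kernel of the map $\Pi\to\Q(1)$ induced by
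$X\subset\mathbb{G}_{m}$. Then the Lie algebra of the polylogarithmic
quotient $\Pi/[K,K]$ is split. As a motive it is
$\Q(1)\times\prod_{n\geq1}\Q(n)$.
\end{thm}

This splitting underlies the explicit Chabauty--Kim computations of
\cite{DW,CD}. It does not extend to the metabelian quotient, whose
Galois action was studied by Ihara \cite{Iha}.

Theorem \ref{thm:brown} tells us which motives can be built from $\Pi$.
The recent proof of the Deligne--Drinfeld conjecture \cite{OAI,Wil} tells
us which automorphisms of $\Pi$ come from the motivic Galois group.
Neither tells us what $\Pi$ itself is. So two questions remain. What is
the isomorphism class of the motive $\Lie\Pi$? How large can a split
quotient of $\Pi$ be? We do not know of a published answer, or of a
conjectured one, to either question. In this paper we answer both.

\subsection{Reformulation in terms of free modules}

Put
\[
A\coloneqq\Q\langle x,y\rangle,\qquad L\coloneqq\Lie(x,y)\subset A,
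\qquad z\coloneqq-x-y,
\]
where $x,y,z$ have degree one and correspond to $0,1,\infty$. Let $\g$
be the graded Lie algebra of the unipotent part of the motivic Galois
group. It is free on generators $\sigma_{3},\sigma_{5},\sigma_{7},\dots$,
and $\MT$ is equivalent to the category of finite-dimensional graded
$\g$-modules \cite{DG}. We place $\Q(n)$ in degree $n$. Every
$\psi\in\g$ is identified with a Lie polynomial $\psi(x,y)$, and
$\Lie\Pi$ is the completion of $L$, on which $\psi$ acts by the derivation
\begin{equation}\label{eq:action}
D_{\psi}(x)=0,\qquad D_{\psi}(y)=[y,\psi(x,y)].
\end{equation}
Thus $L=\Q x\oplus N$ as a $\g$-module, where $N$ is the Lie ideal
generated by $y$. The enveloping algebra
\[
R\coloneqq U(\g)=\Q\langle\sigma_{3},\sigma_{5},\dots\rangle
\]
defines a pro-object $\mathcal{P}$ of $\MT$, the projective cover of
$\Q(0)$. Its graded dual $\mathcal{A}$, the algebra of motivic multiple
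zeta values modulo $\zeta(2)$, is the injective hull of $\Q(0)$.

Put $\ell_{n}\coloneqq\dim N_{n}$, so that $\ell_{1}=1$,
$\ell_{n}=\frac{1}{n}\sum_{d\mid n}\mu(n/d)2^{d}$ for $n\geq2$, and
$\ell_{n}=0$ for $n\leq0$. For $n\geq1$, define
\[
a_{n}\coloneqq\ell_{n}-\ell_{n-3}-\ell_{n-5}-\ell_{n-7}-\cdots,\qquad
e_{n}\coloneqq\left\lceil\frac{5\cdot2^{n}}{6}\right\rceil
+\left\lfloor\frac{n-1}{2}\right\rfloor.
\]
The answer to the first question is as follows.

\begin{thm}[Structure theorem]\label{thm:main}
The graded $R$-module $N$ is free, with $a_{n}$ generators in degree $n$.
We have isomorphisms of motives
\[
\Lie\Pi\simeq\Q(1)\times\prod_{n\geq1}\mathcal{P}(n)^{a_{n}},\qquad
\mathcal{O}(\Pi)\simeq\bigoplus_{n\geq0}\Q(-n)\oplus
\bigoplus_{n\geq1}\mathcal{A}(-n)^{e_{n}-1}.
\]
\end{thm}

Concretely, an identity $\sum_{k}D_{\sigma_{2k+1}}(v_{k})=0$ with
$v_{k}\in L$ holds only if every $v_{k}$ is a multiple of $x$. This
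sharpens Theorem \ref{thm:brown} in the following way.

\begin{cor}\label{cor:quotient}
For every $M\in\MT$, the twist $M(n)$ is a quotient of the motive
$\Lie\Pi$ for all sufficiently large $n$.
\end{cor}

\begin{rem}
For the torsor of paths from $0$ to $1$, freeness follows at once from
Theorem \ref{thm:brown}. There $\psi$ acts on $A$ by
$a\mapsto\psi a+D_{\psi}(a)$, whose leading term for the
Poincar\'e--Birkhoff--Witt filtration is multiplication by $\psi$ in
$\Sym(L)$. For loops the term $\psi a$ is absent, because the Galois
group fixes the constant loop, and this argument gives nothing.
\end{rem}

\subsection{The largest split quotient}

We reach Theorem \ref{thm:main} through the second question. Put
\[
r_{k}\coloneqq[y,\sigma_{2k+1}(x,y)]\in L_{2k+2}\qquad(k\geq1).
\]
Let $\mathfrak{b}$ be the quotient of $L$ by the Lie ideal generated by
the $r_{k}$, and put $B\coloneqq U(\mathfrak{b})$. By \eqref{eq:action},
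$\mathfrak{b}$ is the largest quotient Lie algebra of $L$ on which $\g$
acts trivially. It therefore corresponds to the largest split quotient
group of $\Pi$.

Let us call a word in the letters $y,z$ \emph{ordered} if no occurrence
of $zz$ in it lies to the left of an occurrence of $yy$.

\begin{thm}[Largest split quotient]\label{thm:split}
The ordered words form a basis of $B$, and
\[
\sum_{n\geq0}(\dim B_{n})t^{n}=\frac{1-t^{2}}{(1-t-t^{2})^{2}}.
\]
The algebra $B$ has global dimension two, and $r_{1},r_{2},\dots$ is a
minimal set of relations for it.
\end{thm}

In the terminology of Anick \cite{Ani} and Halperin--Lemaire \cite{HL},
the sequence $(r_{k})$ is \emph{strongly free}, or \emph{inert}. The
polylogarithmic quotient has dimension one in each degree $n\geq2$,
whereas $\mathfrak{b}$ grows exponentially, at the rate of the golden
ratio. The first values are given below.
\[
\begin{array}{c|cccccccc}
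n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
\dim\mathfrak{b}_{n} & 2 & 1 & 2 & 2 & 4 & 4 & 8 & 10\\
\dim B_{n} & 2 & 4 & 8 & 15 & 28 & 51 & 92 & 164\\
a_{n} & 1 & 1 & 2 & 2 & 5 & 6 & 14 & 21\\
e_{n} & 2 & 4 & 8 & 15 & 29 & 56 & 110 & 217
\end{array}
\]

Why does a square appear in Theorem \ref{thm:split}? The algebra $B$ has
two generators and one relation in each degree $4,6,8,\dots$, and its
Golod--Shafarevich series factors as
\begin{equation}\label{eq:GS}
P(t)\coloneqq1-2t+\frac{t^{4}}{1-t^{2}}=\frac{(1-t-t^{2})^{2}}{1-t^{2}}.
\end{equation}
The reason becomes visible modulo $2$. There the relations make the
conjugates of $y^{2}$ commute with those of $z^{2}$, up to terms of
higher order, and each of the two families contributes one Fibonacci
factor. To see this we use the description of the
Grothendieck--Teichm\"uller Lie algebra in characteristic two from the
preprints \cite{OAI,Wil}, on which all our results depend.

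\subsection{Other applications}

The structure theorem has a consequence for actual complex numbers. Let
$E_{n}$ be the space of $\Q$-linear combinations $w$ of words of length
$n$ in $\omega_{0},\omega_{1}$ such that
\[
\int_{\gamma}w\in(2\pi i)^{n}\Q
\]
for every loop $\gamma$ in $X(\C)$ based at the unit tangent vector at $0$.

\begin{thm}[Periods along loops]\label{thm:periods}
We have $\dim E_{n}=e_{n}$ for all $n\geq1$. The space $E_{n}$ does not
change if $(2\pi i)^{n}\Q$ is replaced with $(2\pi i)^{n}\mathbb{R}$ in
its definition.
\end{thm}

The method also applies in higher dimension. Let $\mathfrak{t}_{n}$ be
the Drinfeld--Kohno Lie algebra, that is, the graded Lie algebra of the
pure braid group on $n$ strands, with generators $t_{ij}$. Let $\g$ act
on it through the base point $(\cdots((12)3)\cdots)n$, and put
$Y_{m}\coloneqq t_{1m}+\cdots+t_{m-1,m}$.

\begin{thm}[Pure braid groups]\label{thm:braids}
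For $n\geq2$, the $\g$-module $\mathfrak{t}_{n}$ is the direct sum of the
trivial module spanned by $Y_{2},\dots,Y_{n}$ and a free $R$-module.
\end{thm}

\subsection{Structure of the paper}

Part 1 proves Theorem \ref{thm:split}. We recall the facts that we need
about the Grothendieck--Teichm\"uller Lie algebra (Section
\ref{sec:grt}), show by a computation in characteristic two that the
ordered words span $B$ (Section \ref{sec:two}), and compare the result
with the Golod--Shafarevich bound (Section \ref{sec:hilbert}).

Part 2 draws the consequences. We turn the absence of syzygies into a
freeness criterion (Section \ref{sec:free}) and deduce Theorem
\ref{thm:main} (Section \ref{sec:main}). Theorems \ref{thm:periods} and
\ref{thm:braids} are proved in Sections \ref{sec:periods} and
\ref{sec:braids}.

\subsection{A note on gradings}

All modules are graded, bounded below, and finite-dimensional in each
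degree. We write $V(t)\coloneqq\sum_{n}(\dim V_{n})t^{n}$. Except in
Section \ref{sec:periods}, we work with direct sums of graded pieces
rather than with their completions.

\part{The largest split quotient}

\section{The Grothendieck--Teichm\"uller Lie algebra}\label{sec:grt}

For a field $F$, let $\grt(F)\subset\Lie_{F}(x,y)$ be the graded space of
solutions of the antisymmetry, hexagon, cabling and pentagon equations,
as in \cite[\S1]{Wil}. We will not need the equations themselves. For any
Lie polynomial $\psi$, define $D_{\psi}$ by \eqref{eq:action}. The Ihara
bracket
\[
\{\psi,\varphi\}\coloneqq[\psi,\varphi]+D_{\psi}(\varphi)-D_{\varphi}(\psi)
\]
satisfies $D_{\{\psi,\varphi\}}=[D_{\psi},D_{\varphi}]$. We use the
following two results.

\begin{thm}[Brown \cite{Bro}, OpenAI \cite{OAI}; see also {\cite[Theorem 1.1]{Wil}}]
\label{thm:DD}
The action of $\g$ on $L$ identifies $\g$ with $\grt(\Q)$. In particular,
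$\grt(\Q)$ is free on one generator in each odd degree at least $3$.
\end{thm}

\begin{thm}[Willwacher {\cite[Theorem 1.3 and Proposition 4.1]{Wil}}]\label{thm:W}
We have $\dim_{\F_{2}}\grt(\F_{2})_{n}=\dim_{\Q}\g_{n}$ for all $n$. The
space $\grt(\F_{2})$ contains $[x+y,[x,y]]$ and is stable under
$\psi\mapsto\{[x,y],\psi\}$.
\end{thm}

The lattice $\g_{n}\cap\Lie_{\Z_{(2)}}(x,y)$ is saturated. Its reduction
modulo $2$ is therefore a subspace of $\grt(\F_{2})_{n}$ of dimension
$\dim\g_{n}$ (see \cite[\S4.4]{Wil}). Comparing dimensions gives the
following.

\begin{cor}\label{cor:lift}
Every homogeneous element of $\grt(\F_{2})$ is the reduction of a
homogeneous element of $\g$ with coefficients in $\Z_{(2)}$.
\end{cor}

Let $J\subset A$ be the two-sided ideal generated by the $r_{k}$, so that
$B=A/J$. The derivations of $A$ with image in $J$ form a Lie algebra, and
it contains every $D_{\sigma_{2k+1}}$. Hence
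\begin{equation}\label{eq:J}
D_{\psi}(A)\subset J,\quad\text{and in particular}\quad[y,\psi]\in J,
\qquad\text{for all }\psi\in\g.
\end{equation}

\section{A commutation relation in characteristic two}\label{sec:two}

In this section we prove that the ordered words span $B$. We work in
\[
\bar{A}\coloneqq\F_{2}\langle x,y\rangle=\F_{2}\langle y,z\rangle,
\]
where $(\ad a)^{2}=\ad(a^{2})$ for every $a$. Put
$C\coloneqq[x,y]=[y,z]$, and let $\bar{J}$ be the two-sided ideal
generated by the $[y,\psi]$ with $\psi\in\grt(\F_{2})$. The use of squares
of generators and of the derivation $D_{C}$ comes from \cite{OAI,Wil}. We
correct $D_{C}$ by an inner derivation and set
\[
\tau\coloneqq D_{C}+\ad(y^{2}).
\]

\begin{lem}\label{lem:tau}
We have
\begin{equation}\label{eq:tau}
\tau(z)=0,\qquad\tau(y^{2})=[C,y^{2}],\qquad\tau(C)=[y^{2},z^{2}].
\end{equation}
Moreover, $[z^{2},\tau^{m}(y^{2})]\in\bar{J}$ for all $m\geq0$.
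\end{lem}

\begin{proof}
Since $z=x+y$, we have $D_{C}(z)=D_{C}(y)=[y,[y,z]]=[y^{2},z]$. Thus
$\tau(z)=0$ and $\tau(y)=[y^{2},z]$. It follows that
\[
\tau(y^{2})=[y,[y^{2},z]]=[y^{2},C],\qquad
\tau(C)=[[y^{2},z],z]=[y^{2},z^{2}],
\]
which proves \eqref{eq:tau}.

Let $\psi\in\grt(\F_{2})$. The image of $D_{\psi}$ lies in $\bar{J}$, and
$\{C,\psi\}\in\grt(\F_{2})$ by Theorem \ref{thm:W}. Hence
\[
D_{C}([y,\psi])=D_{C}D_{\psi}(y)=D_{\{C,\psi\}}(y)+D_{\psi}D_{C}(y)\in\bar{J}.
\]
So $\bar{J}$ is stable under $D_{C}$, and therefore under $\tau$. For
$\psi=[x+y,[x,y]]=[z^{2},y]$ we get $[y,\psi]=[z^{2},y^{2}]\in\bar{J}$.
Applying $\tau^{m}$ to this element gives the last claim.
\end{proof}

Let $I_{y}$ and $I_{z}$ be the two-sided ideals generated by $y^{2}$ and
$z^{2}$, and put $I\coloneqq I_{y}+I_{z}$. The $I$-adic filtration counts
doubled letters, much like the block filtration of multiple zeta values
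(see \cite{Kei}).

\begin{prop}\label{prop:commute}
We have $I_{z}I_{y}\subset I_{y}I_{z}+I^{3}+\bar{J}$.
\end{prop}

\begin{proof}
Let $\mathcal{Y}$ (resp. $\mathcal{Z}$) be the smallest subspace of
$\bar{A}$ that contains $y^{2}$ (resp. $z^{2}$) and is stable under
$\ad y$ and $\ad z$. The identity $sv=[s,v]+vs$ shows that
$I_{y}=\mathcal{Y}\bar{A}$ and $I_{z}=\bar{A}\mathcal{Z}$. So
$I_{z}I_{y}=\bar{A}\mathcal{Z}\mathcal{Y}\bar{A}$, and it suffices to prove
\begin{equation}\label{eq:ZY}
[\mathcal{Z},\mathcal{Y}]\subset I^{3}+\bar{J}.
\end{equation}
Put $W_{m}\coloneqq(\ad C)^{m}(y^{2})\in I$ for $m\geq0$.

First, we claim that the image of $\mathcal{Y}$ in $I/I^{2}$ is spanned by
the $W_{m}$ and the $[z,W_{m}]$. For $a\in I$, the operator $\ad a$
vanishes on $I/I^{2}$. Since $[y,C]=[y^{2},z]\in I$, the operators $\ad y$
and $\ad C$ commute on $I/I^{2}$. Therefore, modulo $I^{2}$,
\[
[y,W_{m}]\equiv0,\qquad[z,[z,W_{m}]]\equiv0,\qquad
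[y,[z,W_{m}]]=W_{m+1}+[z,[y,W_{m}]]\equiv W_{m+1}.
\]
So the span in question is stable under $\ad y$ and $\ad z$, and the
claim follows.

Next, $\tau$ preserves $I$ and $I^{2}$, and $\tau(C)\in I$, by
\eqref{eq:tau}. The Leibniz rule gives
\[
\tau(W_{m})\equiv(\ad C)^{m}\tau(y^{2})=W_{m+1}\pmod{I^{2}}.
\]
By induction, $\tau^{m}(y^{2})\equiv W_{m}$ modulo $I^{2}$. Lemma
\ref{lem:tau} now shows that $[z^{2},W_{m}]\in I^{3}+\bar{J}$. The element
$[z^{2},[z,W_{m}]]=[z,[z^{2},W_{m}]]$ lies in the same ideal, and
$[z^{2},I^{2}]\subset I^{3}$. Hence
\[
[z^{2},\mathcal{Y}]\subset I^{3}+\bar{J}.
\]

Finally, the set of all $v$ with $[v,\mathcal{Y}]\subset I^{3}+\bar{J}$ is
stable under $\ad y$ and $\ad z$, by the Jacobi identity. It contains
$z^{2}$, so it contains $\mathcal{Z}$. This proves \eqref{eq:ZY}.
\end{proof}

\begin{prop}\label{prop:span}
The ordered words span $B$.
\end{prop}

\begin{proof}
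By repeated use of Proposition \ref{prop:commute},
\[
I^{m}\subset\sum_{p=0}^{m}I_{y}^{p}I_{z}^{m-p}+I^{m+1}+\bar{J}\qquad(m\geq0).
\]
Modulo $I^{m+1}$, the ideal $I_{y}^{p}I_{z}^{m-p}$ is spanned by the words
\[
u_{0}\,y^{2}u_{1}\cdots y^{2}u_{p}\,z^{2}u_{p+1}\cdots z^{2}u_{m},
\]
where each $u_{i}$ is a possibly empty word in $y,z$ containing neither
$yy$ nor $zz$. In such a word, every occurrence of $yy$ meets one of the
displayed factors $y^{2}$, and every occurrence of $zz$ meets one of the
displayed factors $z^{2}$. So the word is ordered. Since $I^{m}$ vanishes
in degrees below $2m$, the ordered words span $\bar{A}/\bar{J}$.

By Corollary \ref{cor:lift} and \eqref{eq:J}, every element of
$\bar{J}_{n}$ is the reduction of an element of
$J\cap\Z_{(2)}\langle y,z\rangle_{n}$. By Nakayama's lemma, this
intersection and the ordered words of length $n$ together generate the
$\Z_{(2)}$-module $\Z_{(2)}\langle y,z\rangle_{n}$. Tensoring with $\Q$
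completes the proof.
\end{proof}

\section{The Hilbert series and the absence of syzygies}\label{sec:hilbert}

\begin{lem}\label{lem:count}
The generating series of the ordered words by length is $1/P(t)$, with
$P$ as in \eqref{eq:GS}.
\end{lem}

\begin{proof}
The words that avoid $zz$ and do not end in $z$ are the products of $y$
and $zy$. Their series is $G\coloneqq1/(1-t-t^{2})$. So the words that
avoid $zz$ have the series $(1+t)G$, and so do those that avoid $yy$. An
ordered word either avoids $zz$, or factors at its first occurrence of
$zz$ as $u\,zz\,v$. Here $u$ is any word that avoids $zz$ and does not end
in $z$, and $v$ is any word that avoids $yy$. The required series is thus
\[
(1+t)G+G\cdot t^{2}\cdot(1+t)G=(1-t^{2})G^{2}.\qedhere
\]
\end{proof}

Let $A_{+}=Ax\oplus Ay$ be the augmentation ideal of $A$. Following Fox
\cite{Fox}, we define $\partial_{x},\partial_{y}\colon A_{+}\to A$ by
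$a=(\partial_{x}a)x+(\partial_{y}a)y$. Let $i_{k},j_{k}\in B$ be the images
of $\partial_{x}r_{k}$ and $\partial_{y}r_{k}$.

\begin{proof}[Proof of Theorem \ref{thm:split}]
We use the exact sequence of Golod and Shafarevich \cite{GS}. The left
$B$-module $A_{+}/JA_{+}$ is free on the classes $dx,dy$ of $x,y$. The
kernel of its natural map to $B$ is $J/JA_{+}$, which is generated by the
$r_{k}$. So we have an exact sequence of left $B$-modules
\begin{equation}\label{eq:resolution}
0\to S\to\bigoplus_{k\geq1}B\rho_{k}\to B\,dx\oplus B\,dy\to B\to\Q\to0,
\end{equation}
where $\rho_{k}$ has degree $2k+2$ and maps to $i_{k}\,dx+j_{k}\,dy$, and
$S$ is defined as the kernel. Taking Hilbert series, we obtain
$B(t)P(t)=1+S(t)$, that is,
\[
B(t)=\frac{1}{P(t)}+\frac{S(t)}{P(t)}.
\]
Both $S(t)$ and $1/P(t)$ have nonnegative coefficients. On the other hand,
$B(t)\leq1/P(t)$ coefficientwise, by Proposition \ref{prop:span} and Lemma
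\ref{lem:count}. Hence $S=0$ and $B(t)=1/P(t)$, and the ordered words form
a basis. Now \eqref{eq:resolution} is a minimal free resolution of $\Q$ of
length two, which gives the remaining assertions.
\end{proof}

Part 2 uses only the following consequence.

\begin{cor}\label{cor:independent}
If $\sum_{k}b_{k}j_{k}=0$ for finitely many $b_{k}\in B$, then all $b_{k}$
are zero.
\end{cor}

\begin{proof}
Since $r_{k}\in J$, we have $i_{k}x+j_{k}y=0$ in $B$. Hence
$(\sum_{k}b_{k}i_{k})x=0$. The enveloping algebra $B$ has no zero divisors,
and $x\neq0$ in $B$. Thus $\sum_{k}b_{k}i_{k}=0$, and so
$\sum_{k}b_{k}\rho_{k}\in S=0$.
\end{proof}

\part{Consequences for the Galois module structure}

\section{A criterion for freeness}\label{sec:free}

From now on, a $\g$-module is called \emph{free} if it is a free graded
$R$-module. We begin with some standard facts.

\begin{lem}\label{lem:free}
A $\g$-module $V$ is free if and only if the map
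\begin{equation}\label{eq:criterion}
\bigoplus_{k\geq1}V\to V,\qquad(v_{k})\mapsto\sum_{k}\sigma_{2k+1}v_{k}
\end{equation}
is injective. Furthermore:
\begin{enumerate}
\item A submodule of a free module is free.
\item If $V=V^{0}\supset V^{1}\supset\cdots$ are submodules with zero
intersection and every $V^{m}/V^{m+1}$ is free, then $V$ is free.
\item If $W$ is free, then $V\otimes W$ is free for every $\g$-module $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The map \eqref{eq:criterion} is injective for $V=R$, and hence for all free
modules. Conversely, suppose that it is injective, and let $V'$ be a graded
complement of its image. Then $V=V'\oplus\bigoplus_{k}\sigma_{2k+1}V$, and
iterating this decomposition gives $V\simeq R\otimes V'$.

Claim (1) is now clear. For (2), suppose that $(v_{k})\neq0$ lies in the
kernel of \eqref{eq:criterion}. Take the largest $m$ such that all $v_{k}$
lie in $V^{m}$. Then the criterion fails for $V^{m}/V^{m+1}$, a
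contradiction. For (3), apply (2) to the submodules $V_{\geq m}\otimes W$.
Their successive quotients are sums of shifted copies of $W$.
\end{proof}

The following proposition links the two parts of the paper. Recall that
$\g$ acts trivially on $\mathfrak{b}$.

\begin{prop}\label{prop:twisted}
Let $\mathfrak{l}$ be a positively graded Lie algebra on which $\g$ acts by
derivations $D_{\psi}$, and let $p\colon\mathfrak{l}\to\mathfrak{b}$ be an
equivariant surjection of graded Lie algebras. Let $M$ be the space
$U(\mathfrak{l})$, equipped with a $\g$-module structure of the form
\[
\psi\cdot a=D_{\psi}(a)+a\,\kappa(\psi),\qquad\kappa(\psi)\in U(\mathfrak{l}).
\]
If $p(\kappa(\sigma_{2k+1}))=j_{k}$ for all $k\geq1$, then $M$ is free.
\end{prop}

\begin{proof}
Put $\mathfrak{n}\coloneqq\ker p$, and let $\mathfrak{i}$ be the
augmentation ideal of $U(\mathfrak{n})$. Every $D_{\psi}$ preserves
$\mathfrak{n}$, and hence the powers of $\mathfrak{i}$. For
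$u\in U(\mathfrak{n})$ and $a\in M$, we have
\begin{equation}\label{eq:leibniz}
\psi\cdot(ua)=D_{\psi}(u)a+u(\psi\cdot a).
\end{equation}
So the $M^{m}\coloneqq\mathfrak{i}^{m}M$ are submodules of $M$. Their
intersection is zero for degree reasons.

The quotient $M/M^{1}$ is $U(\mathfrak{b})=B$, on which the $D_{\psi}$
vanish. Thus $\sigma_{2k+1}$ acts on it by $b\mapsto bj_{k}$. By Corollary
\ref{cor:independent} and Lemma \ref{lem:free}, $M/M^{1}$ is free.

By the Poincar\'e--Birkhoff--Witt theorem, $M$ is a free left
$U(\mathfrak{n})$-module. Hence multiplication induces a bijection
\[
(\mathfrak{i}^{m}/\mathfrak{i}^{m+1})\otimes_{\Q}(M/M^{1})\to M^{m}/M^{m+1},
\]
which is $\g$-equivariant by \eqref{eq:leibniz}. By Lemma
\ref{lem:free}\,(3), every $M^{m}/M^{m+1}$ is free. We conclude by Lemma
\ref{lem:free}\,(2).
\end{proof}

\section{Application to the motivic fundamental group}\label{sec:main}

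\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $D_{\psi}(x)=0$, the left ideal $Ax$ is a $\g$-submodule of $A_{+}$.
Identify $M\coloneqq A_{+}/Ax$ with $A$ by $ay\mapsto a$. From
$D_{\psi}(ay)=D_{\psi}(a)y+a[y,\psi]$, we see that the action on $M$ is
\[
\psi\cdot a=D_{\psi}(a)+a\,\partial_{y}[y,\psi].
\]
Proposition \ref{prop:twisted}, applied to the projection
$L\to\mathfrak{b}$, shows that $M$ is free.

Choose an ordered basis of $L$ whose largest element is $x$. Then $Ax$ is
spanned by the Poincar\'e--Birkhoff--Witt monomials that end in $x$, so
$L\cap Ax=\Q x$. Hence $N$ embeds in $M$, and $N$ is free by Lemma
\ref{lem:free}\,(1). Put
\[
s(t)\coloneqq t^{3}+t^{5}+t^{7}+\cdots,
\]
so that $R(t)=1/(1-s(t))$. The generators of $N$ are counted by
$(1-s(t))N(t)=\sum_{n}a_{n}t^{n}$. This proves the first isomorphism.

Symmetrization gives an isomorphism of $\g$-modules
\[
A\simeq\Sym(L)=\Q[x]\oplus\bigoplus_{m\geq1}\Q[x]\otimes\Sym^{m}(N).
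\]
For $m\geq1$, the summand $\Q[x]\otimes\Sym^{m}(N)$ embeds in
$\Q[x]\otimes N^{\otimes m}$, so it is free by Lemma \ref{lem:free}. Thus
$A$ is the sum of the trivial module $\Q[x]$ and a free module of dimension
$2^{n}-1$ in each degree $n$. It follows that
\begin{equation}\label{eq:coinvariants}
\dim(A/\g A)_{n}=2^{n}-\sum_{k=1}^{\lfloor(n-1)/2\rfloor}(2^{n-2k-1}-1)=e_{n}
\qquad(n\geq1).
\end{equation}
For the last equality, note that $\sum_{k}2^{n-2k-1}$ equals
$(2^{n-1}-1)/3$ for odd $n$ and $(2^{n-1}-2)/3$ for even $n$. So the free
summand has $e_{n}-1$ generators in degree $n$. Since $\mathcal{O}(\Pi)$ is
the graded dual of $A$, we obtain the second isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
We have $\ell_{n}\sim2^{n}/n$ and $\sum_{m\leq n-3}\ell_{m}\sim2^{n-2}/n$,
so $a_{n}\to\infty$. Hence, for large $n$, we have $a_{d}\geq\dim M(n)_{d}$
for all $d$. We can then map the free generators of $N$ onto a homogeneous
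basis of $M(n)$, sending the unused ones to zero.
\end{proof}

\section{Application to periods along loops}\label{sec:periods}

We first recall some results of Drinfeld \cite[\S5]{Dri}. Let $M_{1}$ be
the $\Q$-scheme of associators with parameter $1$. It has a rational point
$\varphi_{0}$. The group $\mathrm{GRT}_{1}(\C)$ acts transitively on
$M_{1}(\C)$ by
\[
\varphi*g\coloneqq g\cdot\alpha_{g}(\varphi),\qquad\text{where}\quad
\alpha_{g}(x)=x,\quad\alpha_{g}(y)=g^{-1}yg.
\]
Each automorphism $\alpha_{g}$ of $\C\langle\!\langle x,y\rangle\!\rangle$
equals $\exp D_{\psi}$ for some $\psi$ in the completion of $\g\otimes\C$.

The fundamental group of $X(\C)$ is free on the standard loops
$\gamma_{0},\gamma_{1}$ around $0,1$. For $\varphi\in M_{1}(\C)$, define a
homomorphism $\Theta_{\varphi}$ on it by
\[
\Theta_{\varphi}(\gamma_{0})=e^{x},\qquad
\Theta_{\varphi}(\gamma_{1})=\varphi^{-1}e^{y}\varphi.
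\]
Checking on the two generators, we find
\begin{equation}\label{eq:theta}
\Theta_{\varphi*g}=\alpha_{g}\circ\Theta_{\varphi}.
\end{equation}
Let $\Phi\in M_{1}(\C)$ be the Knizhnik--Zamolodchikov associator. Then
$\Theta_{\Phi}$ is the monodromy of
$d-\frac{1}{2\pi i}(x\omega_{0}+y\omega_{1})$. So we can identify the
combinations $w$ of words of length $n$ in $\omega_{0},\omega_{1}$ with the
linear forms on $A_{n}$ in such a way that
\[
\int_{\gamma}w=(2\pi i)^{n}\,w(\Theta_{\Phi}(\gamma)).
\]
Here $w$ is extended by zero to the other degrees. The second half of the
following proof uses Drinfeld's construction of odd generators from $\Phi$
and its complex conjugate \cite[\S6]{Dri}.

\begin{proof}[Proof of Theorem \ref{thm:periods}]
By \eqref{eq:coinvariants}, it suffices to show that the following
conditions on a linear form $w\colon A_{n}\to\Q$ are equivalent:
\begin{enumerate}
\item[(a)] $w$ vanishes on $\g A$;
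\item[(b)] $w(\Theta_{\Phi}(\gamma))\in\Q$ for all $\gamma$;
\item[(c)] $w(\Theta_{\Phi}(\gamma))\in\mathbb{R}$ for all $\gamma$.
\end{enumerate}
Assume (a). Then $w\circ\alpha_{g}=w$ for every $g$. Writing
$\Phi=\varphi_{0}*g$ and using \eqref{eq:theta}, we get
$w(\Theta_{\Phi}(\gamma))=w(\Theta_{\varphi_{0}}(\gamma))\in\Q$. Thus (a)
implies (b), and (b) clearly implies (c).

Assume (c). The complex conjugate $\bar{\Phi}$ also lies in $M_{1}(\C)$.
Write $\bar{\Phi}=\Phi*g$ and $\alpha_{g}=\exp D_{\psi}$, and let $\psi_{m}$
be the component of $\psi$ of degree $m$. For every $\gamma$,
\[
w(\alpha_{g}\Theta_{\Phi}(\gamma))=w(\Theta_{\bar{\Phi}}(\gamma))
=\overline{w(\Theta_{\Phi}(\gamma))}=w(\Theta_{\Phi}(\gamma)).
\]
The elements $\Theta_{\Phi}(\gamma)$ span
$\C\langle\!\langle x,y\rangle\!\rangle$ modulo terms of degree greater than
$n$. Hence $w\circ(\alpha_{g}-1)=0$. Taking the logarithm gives
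$w\circ D_{\psi}=0$. Since $w$ is homogeneous, $w\circ D_{\psi_{m}}=0$ for
every $m$.

It remains to show that the $\psi_{m}$ generate $\g\otimes\C$. The terms of
degree one in $y$ are the same in $\psi$, in $g$, and in $\bar{\Phi}-\Phi$.
The coefficient of $x^{m-1}y$ in $\Phi$ is $\pm\zeta(m)/(2\pi i)^{m}$. So
for odd $m\geq3$, its coefficient in $\psi_{m}$ is
$\mp2\zeta(m)/(2\pi i)^{m}\neq0$. An Ihara bracket of two elements of $\g$
has degree at least two in $y$. Therefore $\psi_{m}$ is nonzero in the
abelianization of $\g\otimes\C$ for every odd $m\geq3$. By Theorem
\ref{thm:DD}, these elements generate $\g\otimes\C$, and (a) follows.
\end{proof}

\begin{example}
We may take $\sigma_{3}=[z,[z,y]]$, so that $r_{1}=[y,[z,[z,y]]]$. The space
$E_{4}$ is the hyperplane $w(r_{1})=0$, of dimension $15$. The space $E_{5}$
is defined by
\[
w(xr_{1})=w(r_{1}x)=w(yr_{1}+r_{1}y)=0
\]
and has dimension $29$. The linear forms on $B_{5}$ vanish on $yr_{1}$ and
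$r_{1}y$ separately, and they form a subspace of $E_{5}$ of dimension $28$.
\end{example}

\section{Application to pure braid groups}\label{sec:braids}

For disjoint sets $S,T\subset\{1,\dots,n\}$, put
$t_{S,T}\coloneqq\sum_{i\in S,\,j\in T}t_{ij}$. Every complete bracketing
$\beta$ of the labels $1,\dots,n$, taken in any order, determines an action
$\psi\mapsto D_{\psi}^{\beta}$ of $\g=\grt(\Q)$ on $\mathfrak{t}_{n}$ by
derivations \cite{Dri,BN}. These actions have the following properties.
\begin{itemize}
\item If $\beta$ contains a product $(ST)$ of two blocks, then
$D_{\psi}^{\beta}(t_{S,T})=0$.
\item If $\beta'$ is obtained from $\beta$ by replacing $(ST)U$ with
$(SU)T$, then
\[
D_{\psi}^{\beta}(v)=D_{\psi}^{\beta'}(v)+[v,\psi(t_{S,T},t_{S,U})]
\qquad(v\in\mathfrak{t}_{n}).
\]
\end{itemize}
We write $D_{\psi}$ for the action attached to $(\cdots((12)3)\cdots)n$. As a
vector space,
$\mathfrak{t}_{n}=\mathfrak{l}_{1}\oplus\cdots\oplus\mathfrak{l}_{n-1}$,
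where $\mathfrak{l}_{m}$ is the free Lie algebra on
$t_{1,m+1},\dots,t_{m,m+1}$. Let us fix $m$ and use the free generators
\[
s_{i}\coloneqq t_{1,m+1}+\cdots+t_{i,m+1}\qquad(1\leq i\leq m)
\]
of $\mathfrak{l}_{m}$. Note that $s_{m}=Y_{m+1}$.

\begin{lem}\label{lem:braid}
For $\psi\in\g$ and $1\leq i\leq m$, we have
\[
D_{\psi}(s_{i})=\Bigl[s_{i},\sum_{l=i}^{m-1}\psi(-s_{l+1},s_{l})\Bigr].
\]
\end{lem}

\begin{proof}
Apply the second property with $S=\{1,\dots,l\}$, $T=\{l+1\}$ and
$U=\{m+1\}$, for $l=m-1,m-2,\dots,i$ in turn. The resulting bracketing
contains the product of $\{1,\dots,i\}$ and $\{m+1\}$, so its derivation
kills $s_{i}$. Hence
$D_{\psi}(s_{i})=[s_{i},\sum_{l=i}^{m-1}\psi(Y_{l+1},s_{l})]$. The element
\[
Y_{l+1}+s_{l+1}=t_{S,T}+t_{S,U}+t_{T,U}
\]
commutes with $Y_{l+1}$ and $s_{l}$. Since $\psi$ has no linear term, it
follows that $\psi(Y_{l+1},s_{l})=\psi(-s_{l+1},s_{l})$.
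\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braids}]
By Lemma \ref{lem:braid}, $\mathfrak{l}_{m}$ is a $\g$-submodule. It is the
direct sum of the trivial module $\Q s_{m}$ and the submodule spanned by
$s_{1},\dots,s_{m-1}$ and $[\mathfrak{l}_{m},\mathfrak{l}_{m}]$. So it
suffices to show that $\mathfrak{l}_{m}/\Q s_{m}$ is free. The left ideals
\[
\Omega_{i}\coloneqq U(\mathfrak{l}_{m})s_{i}\oplus\cdots\oplus
U(\mathfrak{l}_{m})s_{m}\qquad(1\leq i\leq m)
\]
are $\g$-stable by Lemma \ref{lem:braid}. As in Section \ref{sec:main},
$\mathfrak{l}_{m}/\Q s_{m}$ embeds in $\Omega_{1}/\Omega_{m}$. By Lemma
\ref{lem:free}, it is enough to prove that $\Omega_{i}/\Omega_{i+1}$ is free
for $1\leq i<m$.

Identify $\Omega_{i}/\Omega_{i+1}$ with $U(\mathfrak{l}_{m})$ by
$as_{i}\mapsto a$. The action becomes
$\psi\cdot a=D_{\psi}(a)+a\,\kappa(\psi)$, where
\[
\kappa(\psi)=\partial_{s_{i}}[s_{i},\psi(-s_{i+1},s_{i})]
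-\sum_{l=i+1}^{m-1}\psi(-s_{l+1},s_{l}).
\]
Here $\partial_{s_{i}}$ is the Fox derivative with respect to the generators
$s_{1},\dots,s_{m}$. Define a surjection $q\colon\mathfrak{l}_{m}\to L$ by
\[
q(s_{l})=\begin{cases}
y & l\leq i,\\
-x & l>i.
\end{cases}
\]
It sends $\psi(-s_{l+1},s_{l})$ to $\psi(x,y)$ if $l=i$, and to zero
otherwise. By Lemma \ref{lem:braid}, $q$ is therefore $\g$-equivariant, and
$q(\kappa(\psi))=\partial_{y}[y,\psi]$. We conclude by applying Proposition
\ref{prop:twisted} to the composite of $q$ and $L\to\mathfrak{b}$.
\end{proof}

The symmetrization argument of Section \ref{sec:main} now shows that
$U(\mathfrak{t}_{n})$ is the sum of the trivial module
$\Q[Y_{2},\dots,Y_{n}]$ and a free module. Since $U(\mathfrak{t}_{n})$ has
the Hilbert series $\prod_{m=1}^{n-1}(1-mt)^{-1}$, we obtain the following
count.

\begin{cor}
The $\g$-invariant linear forms on $U(\mathfrak{t}_{n})$ have the Hilbert
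series
\[
\frac{t^{3}}{(1-t^{2})(1-t)^{n-1}}
+\frac{1-t^{2}-t^{3}}{1-t^{2}}\prod_{m=1}^{n-1}\frac{1}{1-mt}.
\]
\end{cor}

\end{document}
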